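# Exact critical velocity and anisotropy without a roton in a dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a quasi-two-dimensional dipolar condensate can flow without drag past a laser of weak but finite amplitude $A$, in directions where the Landau velocity is the speed of sound. For the full nonlinear Gross-Pitaevskii equation, we prove that a stable superflow at Mach number $v\le1$ exists if and only if $A\lesssim b+\sqrt{1-v^2}$, up to constant factors. Here $b$ measures the $k^2$ term in the phonon dispersion. When the dipoles are tilted by more than $45^\circ$, the critical velocity equals the speed of sound exactly, for a finite range of amplitudes and a cone of directions. For in-plane dipoles there is no roton and the Landau velocity is isotropic, yet the critical velocity is anisotropic.

---

An object can move through a superfluid without resistance, provided that it moves slowly enough. Landau identified the limiting speed $v_L$ as the speed at which the emission of quasiparticles becomes possible [1]. His argument involves only the spectrum of the undisturbed fluid. A real probe depletes the fluid and accelerates it locally, so the true critical velocity $v_c$ is usually smaller [2,3]. In one dimension it has been proved that every repulsive obstacle pushes $v_c$ strictly below the speed of sound [4]. In two dimensions, simulations and hydraulic calculations for short-range interactions recover $v_L$ as the amplitude of the probe tends to zero [5,6].

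A dipolar Bose-Einstein condensate (DBEC) offers more freedom, since its spectrum can have a roton [7] and depends on the orientation of the dipoles. Ticknor, Wilson and Bohn simulated a laser moving through a quasi-two-dimensional (q2D) DBEC tilted by $45^\circ$ [8]. They found an anisotropic $v_c$, close to $v_L$ for a weak laser, and concluded that this anisotropy is a signature of the roton. Yu then formulated Landau's criterion for anisotropic spectra [9], and Wenzel *et al.* measured an anisotropic critical velocity in dysprosium [10]. Later q2D studies found that $v_L$ reaches the speed of sound near the tilt direction [11] and computed free solitary waves [12]. These works leave open whether a finite probe can attain $v_L$, and whether an anisotropic $v_c$ requires a roton.

In this Letter we answer both questions. We bound the largest amplitude that admits a superflow from above and below, and the two bounds agree up to a constant factor. Beyond a tilt of $45^\circ$, Landau's criterion becomes exact for probes of finite strength. The same bounds give an anisotropic superfluid that has no roton.

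We use the q2D Gross-Pitaevskii equation (GPE) of Ref. [8]. The units are the coherence length, the speed of sound and the bulk density. With the $x$ axis along the motion of the probe,

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+V(x-vt,y)+W(|\psi|^2-1)\Big]\psi ,\qquad V=Ae^{-r^2/\sigma^2},\quad A>0. \tag{1}
$$

The operator $W$ multiplies Fourier transforms by

$$
W(\mathbf k)=1+Bh(k)\big[\sin^2\alpha\cos^2(\gamma+\varphi)-\cos^2\alpha\big]. \tag{2}
$$

Here $\alpha$ is the tilt from the trap axis, $\gamma\in[-\pi/2,\pi/2]$ is the angle from the in-plane projection of the dipoles to the velocity, and $\varphi$ is the angle from the velocity to $\mathbf k$. The coupling is $B=3\epsilon_{dd}/[1+\epsilon_{dd}(3\cos^2\alpha-1)]>0$, with $\epsilon_{dd}$ the usual ratio of dipolar to contact interactions. For axial oscillator length $l$ and $q=kl/\sqrt2$,

$$
h(k)=\sqrt\pi\,q\,e^{q^2}\mathrm{erfc}(q)=2q\int_0^\infty e^{-t^2-2qt}\,dt .
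$$

The integral shows that $h$ increases from 0 to 1, that $h\le\sqrt\pi q$ with asymptotic equality at small $k$, and that $k^j\partial_k^j(h/k)$ is bounded for every $j$.

The Bogoliubov dispersion is $\omega^2=k^2(k^2/4+W)$ [13]. We assume that the gas at rest is stable, so that $\omega>0$ for $k\neq0$. The Landau velocity [9] is the largest $v$ for which

$$
D(\mathbf k)=\frac{\omega^2-v^2k_x^2}{k^2}=\frac{k^2}{4}+W-v^2\cos^2\varphi
$$

is nonnegative. Phonons that travel along the velocity have $\omega=k+\sqrt{\pi/8}\,b\,l\,k^2+O(k^3)$, where

$$
b=B(\sin^2\alpha\cos^2\gamma-\cos^2\alpha). \tag{3}
$$

This $k^2$ term is absent for contact interactions. We consider the configurations with $b\ge0$ for which

$$
D|_{v=1}\ge\kappa\,(bh+k^2+\sin^2\varphi) \tag{4}
$$

for some $\kappa>0$. In all of them $v_L=1$.

To locate these configurations, write $\omega^2/k^2=c_\parallel^2\cos^2(\gamma+\varphi)+c_\perp^2\sin^2(\gamma+\varphi)$, with

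$$
c_\parallel^2=1+\tfrac14k^2-Bh\cos2\alpha,\qquad c_\perp^2=1+\tfrac14k^2-Bh\cos^2\alpha .
$$

Condition (4) holds in the following three cases.

(a) *Motion along the tilt, $\gamma=0$ and $\alpha\ge\pi/4$.* Then $b=B|\cos2\alpha|$ and $D|_{v=1}=(k^2/4+bh)\cos^2\varphi+c_\perp^2\sin^2\varphi$. Stability gives $c_\perp^2\ge\kappa_0(1+k^2)$ for some $\kappa_0>0$. Hence (4) holds with $\kappa=\min\{1/4,\kappa_0/(1+B)\}$, uniformly as $b\to0$.

(b) *In-plane dipoles, $\alpha=\pi/2$ and any $\gamma$.* Then $b=B\cos^2\gamma$ and $D|_{v=1}=k^2/4+Bh\cos^2(\gamma+\varphi)+\sin^2\varphi$. Multiply the middle term by $1/(1+2B)$ and use $\cos^2(\gamma+\varphi)\ge\frac12\cos^2\gamma-\sin^2\varphi$. This gives (4) with $\kappa$ independent of $\gamma$.

(c) *A cone of directions, $\pi/4<\alpha<\pi/2$ and $|\gamma|<\gamma_*$,* where

$$
\tan^2\gamma_*=\inf_{k:\,c_\perp<1}\ \frac{c_\perp^2(c_\parallel^2-1)}{c_\parallel^2(1-c_\perp^2)} . \tag{5}
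$$

The ratio is positive, tends to $\tan^2\alpha-1$ as $k\to0$, and diverges at the other end of its range. Thus $\gamma_*>0$, and $b>0$ in the cone. At fixed $k$, $D|_{v=1}$ is a quadratic form in $\mathbf k/k$ with positive trace and determinant

$$
c_\perp^2(c_\parallel^2-1)\cos^2\gamma-c_\parallel^2(1-c_\perp^2)\sin^2\gamma .
$$

In the cone this determinant is positive, and it behaves as $bh$ at small $k$. Together with $D|_{v=1}\ge\sin^2\varphi-Bh$, this proves (4) at small $k$. Compactness covers intermediate $k$, and the term $k^2/4$ covers large $k$. For $|\gamma|>\gamma_*$ the determinant is negative at some $k$, so $v_L<1$ there.

We now turn to the nonlinear problem. In the frame of the probe, put $\psi=\sqrt n\,e^{i\theta}$, $n=1+\eta$ and $\mathbf u=\nabla\theta$. By a *steady flow* we mean a time-independent solution with $n>0$ and with $\eta,\mathbf u$ in the Sobolev space $H^2(\mathbb R^2)$. It is a critical point of the energy in the moving frame,

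$$
S=\int\Big[\frac{|\nabla\eta|^2}{8n}+\frac n2|\mathbf u|^2-v\eta u_x+\frac12\eta W\eta+V\eta\Big]d^2r .
$$

Every term except the last is invariant under translations. Varying $S$ by a translation therefore gives $\int V\nabla n=0$, so a steady flow exerts no drag.

Let $\mathbf e$ be the unit vector along $x$, and let $\Pi=\mathbf k\mathbf k^T/k^2$ be the projector onto gradient fields. The steady equations are

$$
\mathbf u=\Pi(v\eta\,\mathbf e-\eta\mathbf u), \tag{6}
$$

$$
D\eta=-G+v\,\mathbf e\cdot(1-\Pi)(\eta\mathbf u),\qquad G=Vn+\frac n2|\mathbf u|^2+\frac{|\nabla\eta|^2}{8n}+\eta W\eta . \tag{7}
$$

Equation (6) is the continuity equation. Equation (7) is the Bernoulli equation multiplied by $n$, with $n\mathbf u=v\Pi(\eta\mathbf e)+(1-\Pi)(\eta\mathbf u)$ substituted. Pairing (6) with $\mathbf u$ gives

$$
\int n|\mathbf u|^2=v\int\eta u_x . \tag{8}
$$

We call a steady flow a *superflow* if it is energetically stable, meaning that the second variation $S''$ is nonnegative, and if $|\eta|\le\varepsilon$ everywhere. Here $\varepsilon$ is a fixed small number, whose value will turn out to be immaterial. The critical velocity $v_c$ is the supremum of the speeds up to which superflows exist.

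Our result is the following. Assume (4) and put $\delta=1-v^2$. There are positive constants $\varepsilon,A_1,C_1,C_2$ such that, for $0<A\le A_1$:

**(i)** *If $v\le1$ and $A\le C_1(b+\sqrt\delta)$, a superflow exists.*

**(ii)** *If $v\le1$ and $A\ge C_2(b+\sqrt\delta)$, no superflow exists.*

**(iii)** *If $1<v^2\le1+\varepsilon$, there is no steady flow with $|\eta|\le\varepsilon$, stable or unstable.*

The constants depend only on $\kappa$, $l$, $\sigma$ and an upper bound on $B$. The same is true of the constants implied below by $\lesssim$ and $\asymp$. Taking $A_1\le C_1$, we conclude that

$$
v_c=1\quad\text{for }A\le C_1b,\qquad\qquad 1-v_c\asymp A^2\quad\text{for }2C_2b\le A\le A_1 . \tag{9}
$$

We begin with the weakest probes and prove (i). For $0\le\delta\le1$, condition (4) gives

$$
D\gtrsim\delta+bh+k^2+\sin^2\varphi . \tag{10}
$$

Since $\int d\varphi\,(\tau+\sin^2\varphi)^{-2}\lesssim\tau^{-3/2}$,

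$$
\int\frac{d^2k}{D^2}\lesssim1+\int_0^1\frac{k\,dk}{(\delta+bk+k^2)^{3/2}}\lesssim\frac1{b+\sqrt\delta}\equiv N^2 . \tag{11}
$$

Note that $N\gtrsim1$. Equation (11) contains the mechanism. For $b>0$ the static response $1/D$ stays square integrable at the speed of sound, whereas for contact interactions it does not. With $\|\cdot\|_s$ the $L^s$ norm and a hat denoting the Fourier transform, (10) and (11) imply

$$
\|D^{-1}F\|_{H^2}\lesssim N\|\hat F\|_\infty+\|F\|_2 . \tag{12}
$$

Consider $\eta$ in a ball of small radius $\rho$ in $H^2$. Because $H^2$ is an algebra, (6) is solved by a Neumann series. The solution $\mathbf u$ is Lipschitz in $\eta$, and $\|\mathbf u\|_{H^2}\lesssim\rho$.

Let $F$ be the right side of (7). Apart from $Vn$, each term of $F$ is a product of two $H^1$ functions and a bounded function, possibly followed by a bounded multiplier. Such products lie in $L^1\cap L^2$. By (12), the map $\eta\mapsto D^{-1}F$ has norm $\lesssim N(A+\rho^2)$ and Lipschitz constant $\lesssim N(A+\rho)$. If $\rho$ is a large multiple of $NA$ and $N^2A$ is small, the map is a contraction of the ball. Its fixed point is a steady flow with

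$$
\|\eta\|_{H^2}+\|\mathbf u\|_{H^2}\lesssim NA . \tag{13}
$$

In particular $|\eta|\le\varepsilon$ once $N^2A$ is small enough.

To check stability, write $z=(\eta,\mathbf u)$ and

$$
S=\int V\eta+\tfrac12Q(z)+T+P,\qquad T=\frac12\int\eta|\mathbf u|^2,\qquad P=-\int\frac{\eta|\nabla\eta|^2}{8n}.
$$

A variation is a pair $w=(f,\mathbf p)$ with $\mathbf p$ a gradient. Completing the square in the quadratic form $Q$ gives

$$
Q(w)=\int fDf+\|\mathbf p'\|_2^2,\qquad \mathbf p=\mathbf p'+\mathbf p'',\qquad\mathbf p''=v\Pi(f\mathbf e). \tag{14}
$$

Hence $\|\mathbf p'\|_2^2+\|\nabla f\|_2^2\lesssim Q(w)$. The Hausdorff-Young and Hölder inequalities give

$$
\|f\|_4^2+\|\mathbf p''\|_4^2\lesssim\|D^{-1/2}\|_4^2\,\|D^{1/2}\hat f\|_2^2\lesssim NQ(w).
$$

Direct differentiation of $T$ and $P$ gives

$$
|S''[w,w]-Q(w)|\lesssim\int\Big[|\eta|\big(|\mathbf p|^2+|\nabla f|^2\big)+|\mathbf u||f||\mathbf p|+|\nabla\eta||f||\nabla f|+|\nabla\eta|^2f^2\Big].
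$$

Estimate $f$ and $\mathbf p''$ in $L^4$, estimate $\mathbf p'$ and $\nabla f$ in $L^2$, and use (13) for the remaining factors. The right side is then $\lesssim N^2A\,Q(w)$. Thus $S''\ge Q/2\ge0$ for small $N^2A$, which proves (i). The proof applies equally to any $V\in L^1\cap L^2$, of either sign, with $\|V\|_1+\|V\|_2$ in place of $A$.

For stronger probes we prove (ii) in two steps. Stability first limits the energy of the flow. We then show that the equations cannot be satisfied with so little energy. The first step adapts the practice of testing stability against the solution itself [14], and the second is a version of the test-function method [15].

Let $z$ be any superflow with $v\le1$. Put $\lambda=KA\le1$, where $K$ is a large constant. Split $V=V_<+V_>$ into wave numbers below and above $\lambda$, and subtract the linear response to $V_>$:

$$
\eta_1=-D^{-1}V_>,\qquad z_1=\big(\eta_1,\,v\Pi(\eta_1\mathbf e)\big),\qquad w=z-z_1=(f,\mathbf p),\qquad X=Q(w).
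$$

Angular integration of (10) gives

$$
\int_{k>\lambda}D^{-s}\lesssim\lambda^{3-2s}\quad(s>\tfrac32),\qquad\int_{k<\lambda}D^{-s}\lesssim\lambda^{3-2s}\quad(\tfrac12<s<\tfrac32).
$$

Let $g$ be any component of $z_1$ or $\nabla\eta_1$. By Hausdorff-Young and the Gaussian decay of $\hat V$,

$$
\|g\|_2\lesssim A\lambda^{-1/2},\qquad\|g\|_{8/3}\lesssim A\lambda^{-1/8},\qquad\|g\|_4+\|g\|_\infty+\|\nabla\eta_1\|_2\lesssim A. \tag{15}
$$

Split $f$ and $\mathbf p''$ at $k=\lambda/2$ into low and high parts. In the same way,

$$
\|\mathrm{low}\|_\infty\lesssim\lambda^{1/2}\sqrt X,\qquad\|\mathrm{high}\|_2\lesssim\lambda^{-1}\sqrt X,\qquad\|\mathrm{high}\|_4\lesssim\lambda^{-1/4}\sqrt X, \tag{16}
$$

while $\|\mathbf p'\|_2+\|\nabla f\|_2\lesssim\sqrt X$.

Stationarity and stability imply $2S'[w]-S''[w,w]\le0$. Regard $Q$ and $T$ as symmetric multilinear forms, and use $Q(z_1,w)=-\int V_>f$. The inequality becomes

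$$
X+2\int V_<f+6T(z_1,z_1,w)+6T(z_1,w,w)+2P'[f]-P''[f,f]\le0 . \tag{17}
$$

We bound these terms in turn.

- Cauchy-Schwarz in Fourier space gives $|\int V_<f|\lesssim A\lambda^{1/2}\sqrt X$.
- In $T(z_1,z_1,w)$, take both factors $z_1$ in $L^2$, $L^{8/3}$ or $L^4$, according as the third factor is low, high or $\mathbf p'$. This gives $\lesssim A^2\lambda^{-1/2}\sqrt X$.
- In $T(z_1,w,w)$, the low-low term vanishes because $z_1$ contains only $k>\lambda$. The low-high and high-high terms are $\lesssim AX/\lambda$, with $z_1$ taken in $L^2$. The terms containing $\mathbf p'$ are $\lesssim A\lambda^{-1/4}X$. The total is $\lesssim X/K$.
- The $P$ terms are $\lesssim\int(|\eta|+|f|)(|\nabla\eta_1|^2+|\nabla f|^2)$. Use $|\eta|+|f|\lesssim\varepsilon+A$ in the part with $\nabla f$, and $|\eta|\le|\eta_1|+|f|$ in the other part. This gives $\lesssim(\varepsilon+A)X+A^3+A^2\lambda^{-1/2}\sqrt X$.

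Fix $K$ large, and then take $\varepsilon$ and $A_1$ small. Equation (17) yields $X\lesssim A^3$. By (8), (10) and (15),

$$
\|\nabla\eta\|_2\lesssim A,\qquad E\equiv A+\|\eta\|_{H^1}^2+\|\mathbf u\|_2^2\lesssim A+A^3/\delta . \tag{18}
$$

For $\delta=0$ we shall need only that $E$ is finite.

These bounds also show why $\varepsilon$ is immaterial. On every unit disc, $\eta$, $W\eta$, $\mathbf u$ and $\nabla\eta$ are $O(A)$ in $L^2$. The GPE then makes $\nabla^2\psi$ of order $A$ in $L^2$ as well, and interior elliptic estimates give $\max|\eta|\lesssim A$. For small $A$, a continuous branch of stable flows therefore cannot end by reaching $|\eta|=\varepsilon$.

For the second step we build a test function stretched across the flow. Let $\xi=x/L$ and $\zeta=y/L^2$ with $L$ large, and define

$$
\varrho=\big[\xi^2+(\xi^6+\zeta^4+1)^{1/3}\big]^{1/2},\qquad a=\tfrac9{10},\qquad m=\varrho^{-a}.
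$$

If the constant 1 is replaced by $t^6$, then $\varrho$ is smooth away from the origin and homogeneous of degree one under $(\xi,\zeta,t)\to(s\xi,s^{3/2}\zeta,st)$. It is convex in $\xi$. Moreover $\partial_\xi\varrho\ne0$ for $\xi\ne0$, and $\partial_\xi^2\varrho=1/\varrho$ at $\xi=0$. Since $2-a>1$, it follows that $\partial_\xi^2\varrho^{2-a}>0$. Homogeneity and compactness then give $\partial_\xi^2\varrho^{2-a}\asymp m$.

Choose a smooth cutoff $\chi$ equal to 1 on $[0,1]$ and to 0 beyond 2. For $R\ge2$ set

$$
\Lambda=L^2\varrho^{2-a}\chi(\varrho/R),\qquad\Phi=\nabla^2\Lambda .
$$

Homogeneity gives, uniformly in $R$,

$$
|\partial_x^i\partial_y^j\Lambda|\lesssim L^{2-i-2j}\varrho^{\,2-a-i-3j/2}. \tag{19}
$$

Thus $|\Phi|\lesssim m$ everywhere, and $\Phi\gtrsim m$ on $\varrho\le R$ for large $L$. Because $\Pi(\Phi\mathbf e)=\nabla\Lambda_x$, pairing (7) with $\Phi$ gives the exact identity

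$$
\int\Phi G=-\int\eta\,D\Phi+v\int\eta\,(u_x\Lambda_{yy}-u_y\Lambda_{xy}), \tag{20}
$$

$$
D\Phi=-\tfrac14\nabla^2\Phi+\Lambda_{yy}+\delta\Lambda_{xx}+(W-1)\Phi . \tag{21}
$$

Subscripts on $\Lambda$ denote derivatives.

Put $Y=\int m(\eta^2+|\mathbf u|^2)$, and write $\eta W\eta=\eta^2+\eta(W-1)\eta$. All terms of $G$ except $\eta(W-1)\eta$ are nonnegative. Since $|W-1|\lesssim k$, that term contributes at most $C\sqrt Y\|\nabla\eta\|_2\lesssim A\sqrt Y$ to the left side of (20). For $L\ge\max(\sigma,1)$ we obtain

$$
\int\Phi G\ge c\,(A+Y)-CER^{-a}-CA\sqrt Y ,
$$

with positive constants $c$ and $C$. The last term of (20) is $\lesssim Y/L$ by (19). The term before it is at most $\sqrt{YI}$ in magnitude, where $I=\int(D\Phi)^2/m$. Absorbing $Y$, and taking $A$ small, we find

$$
A\lesssim ER^{-a}+I . \tag{22}
$$

It remains to estimate $I$. The region $\varrho\le s$ has area $\lesssim L^3s^{5/2}$, and $a+2>5/2$. By (19), the first two terms of (21) contribute $\lesssim L^{-4}\int\varrho^{-a-2}\lesssim1/L$. The third contributes $\lesssim\delta^2L^3R^{5/2-a}$. For the fourth, (2) and (3) give

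$$
W-1=\frac hk\Big[b\,k_x\cos\varphi+k_y(b_1\cos\varphi+b_2\sin\varphi)\Big],\qquad|b_1|,|b_2|\le B .
$$

Hence $(W-1)\Phi=bM_1\partial_x\Phi+M_2\partial_y\Phi$, where the multipliers obey $|\partial^\beta M_j|\lesssim k^{-|\beta|}$ for every multi-index $\beta$.

Multipliers of this kind are bounded on $L^2$ with any Muckenhoupt $A_2$ weight [16]. In particular they are bounded with the weights $|x|^s$ and $|y|^s$ for $0\le s<1$. Our weight is $1/m\asymp1+|\xi|^{a}+|\zeta|^{2a/3}$, and we apply the theorem to its three terms separately. The fourth term of (21) then contributes

$$
\lesssim\int\frac{b^2(\partial_x\Phi)^2+(\partial_y\Phi)^2}{m}\lesssim b^2L+\frac1L .
$$

Equation (22) becomes

$$
A\lesssim\frac1L+b^2L+ER^{-9/10}+\delta^2L^3R^{8/5}. \tag{23}
$$

Take $L$ to be a large constant times $1/A$, so that the first term is absorbed on the left.

- If $\delta=0$, letting $R\to\infty$ gives $A\lesssim b$.
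- If $0<\delta\le A^2$, put $\tau=A^2/\delta$. Then $E\lesssim A\tau$ by (18). Take $R^{9/10}$ to be a large constant times $\tau$, which absorbs the third term. What remains is $1\lesssim b^2/A^2+\tau^{-2/9}$, so $A\lesssim b$ or $A\lesssim\sqrt\delta$.
- If $\delta>A^2$, then $A<\sqrt\delta$ already.

Every superflow therefore satisfies $A\lesssim b+\sqrt\delta$, which proves (ii).

For (iii) we extend to an obstacle the argument that Gravejat and de Laire used to exclude supersonic solitary waves [17,18]. Since $G$ and $\eta\mathbf u$ are integrable, the transform of the right side of (7) is continuous for $\mathbf k\ne0$. It must vanish at every zero $\mathbf k_0\neq0$ of $D$. Otherwise $|\hat\eta|\gtrsim1/|\mathbf k-\mathbf k_0|$ nearby, which is not square integrable.

For $v>1$ we have $D=1-v^2\cos^2\varphi+O(k)$. Zeros therefore accumulate at the origin along both Mach directions $\varphi=\pm\arccos(1/v)$. Averaging the two limits gives $\int G=v(1-v^{-2})\int\eta u_x$. By (8), this is the sum rule

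$$
\int\Big[Vn+\frac{|\nabla\eta|^2}{8n}+\eta W\eta+\Big(\frac1{v^2}-\frac12\Big)n|\mathbf u|^2\Big]=0 . \tag{24}
$$

If $B\cos^2\alpha\le1$, then $W\ge0$. In that case (24) excludes every steady flow with $1<v\le\sqrt2$, whatever its contrast and however strong the probe.

For general $W$, suppose that $|\eta|\le\varepsilon$ and $v^2-1\le\varepsilon$. The identity $S'[z]=0$ gives $Q(z)\lesssim\varepsilon(\int V+\|\eta\|_{H^1}^2)$. By (4) and (14), $Q(z)\ge\kappa\|\nabla\eta\|_2^2-\varepsilon\|\eta\|_2^2$. Hence $\|\nabla\eta\|_2^2\lesssim\varepsilon(\int V+\|\eta\|_2^2)$. Since $W\ge\frac12-Ck^2$, we obtain $\int\eta W\eta\ge-C\varepsilon\int V$ for small $\varepsilon$. The left side of (24) is then positive, and this contradiction proves (iii).

Equation (9) has two physical consequences. The first concerns tilts beyond $45^\circ$. Throughout the cone (5), the critical velocity of a sufficiently weak probe is exactly the speed of sound, with no correction in $A$. Along the tilt, the range of amplitudes for which this holds closes in proportion to $B|\cos2\alpha|$ as $\alpha\to45^\circ$. The tilt simulated in Ref. [8] is precisely the borderline case $b=0$, where every weak repulsive laser lowers $v_c$ by an amount of order $A^2$. This agrees qualitatively with the value $v_c=0.90$ reported there for $A=0.1$ and $v_L=1$.

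The second consequence concerns in-plane dipoles. At $\alpha=90^\circ$, the phase velocity $\omega/k$ increases with $k$ in every direction. There is no roton, and $v_L=1$ is isotropic. Nevertheless,

$$
v_c=1\quad\text{if }\cos^2\gamma\ge\frac{A}{C_1B},\qquad\qquad1-v_c\asymp A^2\quad\text{if }\cos^2\gamma\le\frac{A}{2C_2B}.
$$

For a weak probe, the polar plot of $v_c$ is thus a circle with a notch perpendicular to the dipoles. The notch has angular width of order $\sqrt{A/B}$ and depth of order $A^2$. An anisotropic critical velocity does not by itself imply a roton.

Both regimes are accessible with $^{52}$Cr at its background scattering length, where $\epsilon_{dd}\simeq0.16$ [19]. In-plane polarization is then stable, with $B\simeq0.57$. The cone also takes a simple form. Put $s=k^2/4$, $h_\parallel=Bh|\cos2\alpha|$ and $h_\perp=Bh\cos^2\alpha$. The ratio in (5) is at least its $k\to0$ limit exactly when $s\ge(s+h_\parallel)(h_\perp-s)$. Since $h^2\le2\pi l^2s$, it follows that

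$$
\cos\gamma_*=\cot\alpha\qquad\text{whenever}\qquad B\cos^2\alpha\,\big(1+2\pi l^2B|\cos2\alpha|\big)\le1 .
$$

For chromium at $\alpha=60^\circ$ and $l=0.5$, this gives $\gamma_*\simeq55^\circ$.

In conclusion, we have found the threshold for superflow past a weak but finite probe in the sound-limited configurations (a)–(c) of a q2D DBEC. The threshold is set by the $k^2$ term of the phonon dispersion, which the tilt controls. This term makes Landau's criterion exact beyond $45^\circ$, and its angular dependence makes the critical velocity anisotropic even when the Landau velocity is not. The results concern steady, energetically stable flows in mean-field theory, and we have not evaluated $A_1$, $C_1$ or $C_2$ numerically. The dynamics above threshold, including vortex shedding by a strong laser, is outside the present analysis.

---

[1] L. D. Landau, J. Phys. (Moscow) **5**, 71 (1941).

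[2] T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **69**, 1644 (1992).

[3] V. Hakim, Phys. Rev. E **55**, 2835 (1997).

[4] D. Arcoya, S. López-Martínez, and M. Martínez-Teruel, arXiv:2612.21901.

[5] H. Kwak, J. H. Jung, and Y. Shin, arXiv:2210.04403.

[6] J. Huynh, F. Hébert, M. Albert, and P.-É. Larré, arXiv:2305.01293.

[7] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[8] C. Ticknor, R. M. Wilson, and J. L. Bohn, Phys. Rev. Lett. **106**, 065301 (2011).

[9] Z.-Q. Yu, Phys. Rev. A **95**, 033618 (2017).

[10] M. Wenzel *et al.*, Phys. Rev. Lett. **121**, 030401 (2018).

[11] P. Shen and K. F. Quader, arXiv:1810.03092.

[12] A. Villois, M. Onorato, and D. Proment, arXiv:2407.18412.

[13] U. R. Fischer, Phys. Rev. A **73**, 031602(R) (2006).

[14] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[15] E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. **234**, 1 (2001).

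[16] D. S. Kurtz and R. L. Wheeden, Trans. Amer. Math. Soc. **255**, 343 (1979).

[17] P. Gravejat, Commun. Math. Phys. **243**, 93 (2003).

[18] A. de Laire, arXiv:1105.2726.

[19] T. Lahaye *et al.*, Nature **448**, 672 (2007).
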